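\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of weak universality for\\ 3d stochastic reaction--diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}
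\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Furlan and Gubinelli
that weakly nonlinear reaction--diffusion equations on the three dimensional
torus, with a non-polynomial reaction term, converge to the dynamic $\Phi^4_3$
model. The analytic part is one contraction argument, based on a dyadic
decomposition of the heat kernel. It calls for three renormalised products,
which are estimated together by iterating the Gaussian Poincar\'e inequality.
We use no regularity structures, paraproducts or Skorohod integrals, and no
result on the cubic equation. Seven derivatives of the nonlinearity suffice.
We also correct one constant in the original statement.
\end{abstract}

\noindent\textbf{Keywords:} weak universality, dynamic $\Phi^4_3$ model,
effective force, Poincar\'e inequality.

\tableofcontents

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$ and $\LL=\partial_t-\Delta$. We study the limit
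$\eps\to0$ of the equations
\begin{equation}\label{e:main}
\LL u_\eps=-\eps^{-3/2}F_\eps(\eps^{1/2}u_\eps)+\eta_\eps
\quad\text{on }\R_+\times\T^3,\qquad u_\eps(0)=u_{0,\eps}.
\end{equation}
They come from the weakly nonlinear model $\LL u=-\eps F_\eps(u)+\eta$ on
$(\T/\eps)^3$ by the change of scale
$u_\eps(t,x)=\eps^{-1/2}u(t/\eps^2,x/\eps)$. The noise $\eta_\eps$ is a centred
stationary Gaussian field on $\R\times\T^3$. Its covariance is the
periodisation $\Sigma_\eps$ of $\eps^{-5}\Sigma(t/\eps^2,x/\eps)$, where
$\Sigma\ge0$ is smooth, has integral one, and equals $\psi*\psi$ for a compactly
supported $\psi$. Since $\hat\psi^2=\hat\Sigma\ge0$, the function $\psi$ is even
and smooth, and we can take $\int\psi=1$. We realise all the noises as
$\eta_\eps=\psi_\eps*\xi$, with one space--time white noise $\xi$ and with
$\psi$ rescaled in the same way as $\Sigma$.

Let $X$ be the stationary solution of $\LL X=-X+\xi$ and let
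$Y_\eps=\psi_\eps*X$, so that $\LL Y_\eps=-Y_\eps+\eta_\eps$. Their covariances
are denoted by $C_0$ and $C_\eps$. The variance
$\sigma_\eps^2=\eps C_\eps(0)$ of $\eps^{1/2}Y_\eps$ stays between two positive
constants. Expand $F_\eps$ in the monic Hermite polynomials with this variance,
\[
F_\eps=\sum_{n\ge0}f_{n,\eps}H_n(\cdot,\sigma_\eps^2),\qquad
\tilde F_\eps:=\sum_{n\ge3}f_{n,\eps}H_n(\cdot,\sigma_\eps^2).
\]
Write $P_t=e^{t\Delta}$ and let $G(t,x)$ be its kernel on $\T^3$, extended by
zero to $t\le0$. Set
\[
d^{mn}_\eps:=\eps^{(m+n-6)/2}\int G(z)\,
\E\big[\tilde F^{(m)}_\eps(\eps^{1/2}Y_\eps(z))\,
\tilde F^{(n)}_\eps(\eps^{1/2}Y_\eps(0))\big]\dd z .
\]
Finally, $\CC^{-\alpha}$ is the Besov space $B^{-\alpha}_{\infty,\infty}(\T^3)$.

\begin{assumption}\label{a:main}
The data satisfy the following conditions.
\begin{enumerate}[a)]
\item $u_{0,\eps}$ is independent of the noise and converges in law to some
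$u_0$ in $\CC^{-1/2-\kappa}$, for every $\kappa>0$.
\item $\eps^{1/2}\|u_{0,\eps}\|_{L^\infty}$ is bounded in probability.
\item $F_\eps\in C^7(\R)$ and $\sum_{m=0}^7|F_\eps^{(m)}(y)|\le Ce^{c|y|}$, with
$c$ and $C$ independent of $\eps$.
\item The four numbers
\begin{equation}\label{e:lambda}
\begin{aligned}
\lambda_{3,\eps}&:=f_{3,\eps},&
\lambda_{1,\eps}&:=\eps^{-1}f_{1,\eps}-d^{11}_\eps-d^{02}_\eps,\\
\lambda_{2,\eps}&:=\eps^{-1/2}f_{2,\eps},\qquad&
\lambda_{0,\eps}&:=\eps^{-3/2}f_{0,\eps}-d^{01}_\eps
-6\lambda_{2,\eps}\lambda_{3,\eps}\textstyle\int GC_\eps^2
\end{aligned}
\end{equation}
converge as $\eps\to0$. We call
$\lambda=(\lambda_0,\lambda_1,\lambda_2,\lambda_3)\in\R^4$ their limit.
\end{enumerate}
\end{assumption}

For fixed $\eps$, equation~\eqref{e:main} has a unique mild solution, which
exists for as long as its supremum norm stays finite.

\begin{theorem}[Weak universality]\label{t:main}
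Under Assumption~\ref{a:main} there are random times $T_\eps,T\in(0,1)$ and a
random field $u(\lambda)$ on $[0,T]$ with the following properties. The
probability that $u_\eps$ exists on $[0,T_\eps]$ tends to one, and for every
$\alpha>1/2$
\[
\big(T_\eps,u_\eps(\cdot\wedge T_\eps)\big)\longrightarrow
\big(T,u(\lambda)(\cdot\wedge T)\big)
\quad\text{in law in }\R\times C([0,1],\CC^{-\alpha}).
\]
The limit is a function of $(\lambda,u_0,\xi)$ alone. In particular its law does
not depend on $\Sigma$, and depends on $(F_\eps)$ only through $\lambda$.
\end{theorem}

\begin{remark}
If $F_\eps$ is a cubic polynomial, then $d^{01}_\eps=d^{02}_\eps=0$ and
$d^{11}_\eps=18\lambda_{3,\eps}^2\int GC_\eps^2$. Every $\lambda\in\R^4$ arises
in this way, and \eqref{e:main} is then the usual renormalised cubic equation.
Hence $u(\lambda)$ is the dynamic $\Phi^4_3$ model.
\end{remark}

\begin{remark}\label{r:constant}
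Theorem~\ref{t:main} is \cite[Theorem~1.1]{FG}, with $C^7$ in place of $C^9$ and
with one correction. The formula for $\lambda_{0,\eps}$ in the arXiv version of
\cite{FG} contains the further term $-\frac16\lambda_{2,\eps}d^{02}_\eps$; the
other three parameters agree with \eqref{e:lambda}. This term originates in
\cite[Section~2.1]{FG}, where the product of $Y_\eps$ with
$\LL^{-1}\tilde F_\eps(\eps^{1/2}Y_\eps)$ receives a counterterm, although its
mean is zero by orthogonality of the Wiener chaoses.

One has $|d^{02}_\eps|\lesssim\eps\int GC_\eps^3\lesssim1$. So the two versions
of d) coincide if $\lambda_2=0$ or $d^{02}_\eps\to0$. In general, if the
parameters of \cite{FG} converge to $\lambda$, Theorem~\ref{t:main} applies along
every sequence on which $d^{02}_\eps$ has a limit $d$, and it gives the model
with $\lambda_0+\lambda_2d/6$ in place of $\lambda_0$. The number $d$ is not
universal: for $\tilde F_\eps=f_3H_3+f_5H_5$ we have
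$d^{02}_\eps=120f_3f_5\,\eps\int GC_\eps^3$, and $\eps\int GC_\eps^3\gtrsim1$.
Changing $\lambda_0$ changes the limit (Remark~\ref{r:visible}), so the extra
term has to be removed.
\end{remark}

The dynamic $\Phi^4_3$ model was first constructed by Hairer~\cite{H}, with
regularity structures. It was then obtained by Catellier and Chouk~\cite{CC}
with paracontrolled distributions~\cite{GIP}, and by Kupiainen~\cite{K} with the
renormalisation group. Jagannath and Perkowski~\cite{JP} shortened the analytic
part for the cubic equation by an exponential transform, taking the stochastic
estimates as known.

The study of weak universality by such methods began with the work of Hairer and
Quastel~\cite{HQ} on the KPZ equation. For \eqref{e:main}, polynomial $F_\eps$
were treated by Hairer and Xu~\cite{HX1}. Furlan and Gubinelli~\cite{FG} reached
general $F_\eps$ by combining the paracontrolled theory of the cubic equation
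with partial chaos expansions, a product formula for iterated Skorohod integrals
and graph estimates. Kong and Zhao~\cite{KZ}, building on \cite{HX2}, use
regularity structures and a clustering argument for trigonometric functions of
Gaussian fields. For a fixed odd nonlinearity of polynomial growth they need only
$C^{3+}$ regularity, which we do not recover. Recent related results concern
long-range correlated noise, at the level of models~\cite{GT}, and stronger
quintic perturbations~\cite{CK}.

What is new here is the proof. Its analytic part is a stripped-down version of
the effective force method of Kupiainen~\cite{K} and Duch~\cite{D1,D2}. The
discrete decomposition of the heat kernel in time is as in \cite{K}. From Duch
we take the idea of coupling a truncated effective force to an equation for its
remainder, and the use of resolvent kernels to measure distributions. We
truncate at second order and measure the remainder in $L^1$ in time. This
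accommodates the rough initial condition without time weights. The fixed point
map is a polynomial, so a single bound gives both contraction and continuity.

The benefit for the stochastic part is that only three products have to be
estimated, at one scale at a time, and only against space--time test functions.
The covariance of $X$ is locally integrable in space--time up to its fourth
power. We can therefore differentiate each product in the Malliavin sense until
no negative power of $\eps$ is left, whichever factor the derivatives fall on,
and apply the Poincar\'e inequality at each step. Iterating this inequality is a
standard device, see for instance \cite{AW}. Spectral gap inequalities were used
to construct models in \cite{LOTT,HS}. Their use for the present problem was
suggested in \cite{KZ}, and they are applied to other universality problems in
\cite{KWX,GT}. From \cite{FG} we keep the Taylor expansion around $Y_\eps$, the
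treatment of its remainder as an external source, and the way a bounded factor
is pulled out of a Hilbert norm in \eqref{e:pull}.

Beyond textbook analysis we rely on two facts. One is the Gaussian Poincar\'e
inequality, stated in Appendix~\ref{s:gauss}. The other is that almost surely
$X\in C(\R,\CC^{-\alpha})$ for every $\alpha>1/2$ (see e.g.\ \cite{MWX}). It
implies that $Y_\eps\to X$ in $C([0,1],\CC^{-\alpha})$ for the same $\alpha$.

\section{Analysis of the rescaled model}\label{s:analysis}

In this section we write the solution as a continuous function of an enhanced
noise and a source. We then deduce Theorem~\ref{t:main} from the convergence of
these two inputs, which is proved in Sections~\ref{s:noise} and~\ref{s:rem}. We
often omit the index $\eps$. Constants in $\lesssim$ are uniform in small $\eps$
and in the scales.

\subsection{Multiscale structure}

Put $e_0=\eps^{-3/2}f_{0,\eps}$, $e_1=\eps^{-1}f_{1,\eps}$,
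$\chi=\mathbf 1_{t\ge0}$, and
\[
N(y)=\eps^{-3/2}F_\eps(\eps^{1/2}y)-e_0-e_1y,\qquad
\Phi_m=N^{(m)}(Y),\qquad A_m=-\chi\Phi_m/m! .
\]
Let $\cR(v)=N(Y+v)-\sum_{m\le3}\Phi_mv^m/m!$ be the Taylor remainder, and define
\[
\cN(\phi)=\sum_{m=0}^3A_m\phi^m,\qquad
\cU(\phi)=\chi\big(Y-e_0-e_1(Y+\phi)\big).
\]
Kernels act by space--time convolution. The function $v=u_\eps-Y$, extended by
zero to $t<0$, solves
\begin{equation}\label{e:v}
v=G\big(S+\cN(v)+\cU(v)\big)
\end{equation}
with the source $S=\delta_0\otimes v_{0,\eps}-\cR(v)$, where
$v_{0,\eps}=u_{0,\eps}-Y(0)$. For the moment we regard $S$ as given.

\paragraph{Scales and norms.}
Let $\ell_k=2^{-k}$ for $k\ge0$. Fix a smooth $\vartheta:\R\to[0,1]$, equal to
$1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and set
\[
G_{\ge k}(t,x)=\vartheta(t/\ell_k^2)G(t,x),\qquad G_k=G_{\ge k}-G_{\ge k+1}.
\]
Thus $G_k$ is smooth and supported in $\ell_k^2/8\le t\le\ell_k^2$.

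Functions $\phi$ and distributions $g$ below live on
$\Lambda=(-\infty,1)\times\T^3$ and vanish for $t<0$. In the length $|n|$ of a
multi-index, time derivatives count twice. For $q\in\{1,\infty\}$, with conjugate
exponent $q'$, define
\[
\|\phi\|_{k,q}=\sum_{|n|\le12}\ell_k^{|n|}\|\partial^n\phi\|_{L^q_tL^\infty_x},
\qquad
[g]_{k,q}=\sup\Big\{\langle g,\varphi\rangle:
\sum_{|n|\le12}\ell_k^{|n|}\|\partial^n\varphi\|_{L^{q'}_tL^1_x}\le1\Big\}.
\]
Here the derivatives of $\phi$ are required to be continuous, and $\varphi$ runs
over $C^\infty_c(\Lambda)$. We omit $q$ when $q=\infty$. Note that
$\|\phi\|_{k,1}\le\|\phi\|_k$. For $j\ge k$ and $0<\alpha<2$ we have the
following elementary rules, proved in Appendix~\ref{s:kernels}:
\begin{gather}
\|\phi\|_{j,q}\le\|\phi\|_{k,q},\qquad [g]_{k,q}\le[g]_{j,q},\label{e:mono}\\
\|\phi\tilde\phi\|_{k,q}\lesssim\|\phi\|_{k,q}\|\tilde\phi\|_k,\qquad
[g\phi]_{k,q}\lesssim[g]_k\|\phi\|_{k,q},\label{e:prod}\\
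\|G_kg\|_{k,q}\lesssim\ell_k^2[g]_{k,q},\qquad
\|G_kg\|_k\lesssim[g]_{k,1},\label{e:schauder}\\
\|G_j(g\phi)-\phi\,G_jg\|_{j,q}\lesssim
\ell_j^3\ell_k^{-1}[g]_j\|\phi\|_{k,q},\label{e:comm}\\
[\delta_0\otimes v_0]_{k,1}\lesssim\ell_k^{-\alpha}\|v_0\|_{\CC^{-\alpha}},
\qquad [g]_{k,1}\le\|g\|_{L^1_tL^\infty_x}.\label{e:source}
\end{gather}

\paragraph{The effective force.}
Let $\phi$ be the part of $v$ produced by $G-G_{\ge k}$. To first order $v$ equals
$\phi+G_{\ge k}\cN(\phi)$. This suggests approximating $\cN(v)+\cU(v)$ by
$\cN(\phi)+\cM_k(\phi)$, where
\begin{equation}\label{e:M1}
\cM_k(\phi)=\cN'(\phi)\,G_{\ge k}\cN(\phi)+\cU(\phi)
\end{equation}
and $\cN'(\phi)=\sum_m mA_m\phi^{m-1}$. We group the three most singular products
with the counterterms:
\[
B_{0,k}=A_1G_{\ge k}A_0+\chi(Y-e_0-e_1Y),\qquad
B_{1,k}=A_1G_{\ge k}A_1+2A_2G_{\ge k}A_0-\chi e_1 .
\]
Then \eqref{e:M1} becomes
\begin{equation}\label{e:M2}
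\cM_k(\phi)=B_{0,k}+B_{1,k}\phi+\sum_{j\ge k}\Big(
A_1\big(G_j(A_1\phi)-\phi\,G_jA_1\big)
+\sum_{a+b\ge3}bA_b\phi^{b-1}G_j(A_a\phi^a)\Big),
\end{equation}
where $0\le a\le3$ and $1\le b\le3$.

Fix the exponents
\[
\beta=0.55,\qquad\gamma=0.88,\qquad\theta=0.01 .
\]
At scale $\ell$ the field will be allowed the size $\ell^{-\beta}$, and the part
of order $n$ of the force will have size $\ell^{n\gamma-2-\beta}$. The second
order suffices because $3\gamma-2-\beta=0.09>0$.

An \emph{enhanced noise} is any family of distributions
$\bA=\big((A_m)_{0\le m\le3},(B_{0,k},B_{1,k})_{k\ge0}\big)$ for which
\[
\|\bA\|=\sup_{m,k}\ell_k^{2-\gamma-(m-1)\beta}[A_m]_k
+\sup_{m,k}\ell_k^{2-2\gamma-(m-1)\beta}[B_{m,k}]_k
\]
is finite. These families form a Banach space, on which we take \eqref{e:M2} as
the definition of $\cM_k$. The particular family constructed above is denoted by
$\bA_\eps$. Sources are measured by
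$\|S\|=\sup_k\ell_k^{\beta-\theta}[S]_{k,1}$.

\begin{lemma}\label{l:force}
Let $\|\bA\|\le R$ and $\|\phi\|_k,\|\tilde\phi\|_k\le R\ell_k^{-\beta}$. Then,
with constants depending on $R$,
\begin{gather*}
[\cN^{(i)}(\phi)]_k\lesssim\ell_k^{\gamma-2+(i-1)\beta}\quad(0\le i\le3),\qquad
[\cM_k(\phi)]_k\lesssim\ell_k^{2\gamma-2-\beta},\\
[\cM_k(\phi)-\cM_k(\tilde\phi)]_{k,1}\lesssim
\ell_k^{2\gamma-2}\|\phi-\tilde\phi\|_{k,1}.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:prod}. For the others, regard each term of
degree $m$ in \eqref{e:M2} as an $m$-linear map. It suffices to show that its
norm is $\lesssim\ell_k^{2\gamma-2+(m-1)\beta}$ in two senses: from
$\|\cdot\|_k$ to $[\cdot]_k$, and, for $m\ge1$, with $q=1$ for the result and
for any one of the arguments. For the terms containing $B_{m,k}$ this is clear.

We estimate the $j$-th summand in the stronger norm $[\cdot]_{j,q}$. By
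\eqref{e:prod} and \eqref{e:comm}, its first part has norm
$\lesssim\ell_j^{2\gamma-1}\ell_k^{-1}$. By \eqref{e:mono}--\eqref{e:schauder},
the part indexed by $(a,b)$, of degree $m=a+b-1\ge2$, has norm
$\lesssim\ell_j^{2\gamma-2+(m-1)\beta}$. Both powers of $\ell_j$ are positive,
since $2\gamma>1$ and $2\gamma+\beta>2$. Hence the sums over $j\ge k$ are
bounded by a multiple of their first terms.
\end{proof}

\begin{proposition}[Solution map]\label{p:map}
For every integer $R\ge1$ there are a time $T_R\in(0,1)$ and a Lipschitz map
$W_R$, from $\{\|\bA\|+\|S\|\le R\}$ to the unit ball of $C_b(\Lambda)$, with the
following property. If $\bA=\bA_\eps$ and $S=\delta_0\otimes v_0+S'$ with bounded
functions $v_0$ and $S'$, then $GS+W_R(\bA,S)$ is a bounded solution of
\eqref{e:v} on $[0,T_R]$.
\end{proposition}

\begin{proof}
\emph{The system.} Let $k_0$ be an integer, to be chosen in terms of $R$. The
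unknown is a sequence $x=(\phi_k,Z_k)_{k\ge k_0}$ in the Banach space with norm
\[
\|x\|=\sup_{k\ge k_0}\max\big(\ell_k^\beta\|\phi_k\|_k,\
\ell_k^{-\theta}[Z_k]_{k,1}\big).
\]
Here $Z_k$ stands for the error in the effective force at scale $\ell_k$. Define
\begin{align*}
\cF_k&=S+\cN(\phi_k)+\cM_k(\phi_k)+Z_k,\qquad \zeta_k=G_k\cF_k,\\
E_k&=\cN'(\phi_k)\,G_k\big(\cF_k-\cN(\phi_k)\big)
+\big(\tfrac12\cN''(\phi_k)+A_3\zeta_k\big)\zeta_k^2
+\big(\cM_{k+1}(\phi_k+\zeta_k)-\cM_{k+1}(\phi_k)\big),
\end{align*}
and
\[
\Gamma(x,\bA,S)=\Big(\sum_{k_0\le j<k}\zeta_j,\ \sum_{j\ge k}E_j\Big)_{k\ge k_0},
\qquad W(x,\bA,S)=\sum_{k\ge k_0}G_k(\cF_k-S).
\]

\emph{The bound.} Suppose that $\|x\|\le2$ and $\|\bA\|+\|S\|\le2R$, and write
$\ell=\ell_k$. Constants may depend on $R$ but not on $k_0$. Split $\zeta_k$ into
$\zeta'=G_k(\cN(\phi_k)+\cM_k(\phi_k))$ and $\zeta''=G_k(S+Z_k)$. By
Lemma~\ref{l:force} and \eqref{e:schauder},
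\[
\|\zeta'\|_k\lesssim\ell^{\gamma-\beta},\qquad
\|G_k\cM_k(\phi_k)\|_k\lesssim\ell^{2\gamma-\beta},\qquad
\|\zeta''\|_k\lesssim\ell^{\theta-\beta},\qquad
\|\zeta''\|_{k,1}\lesssim\ell^{2-\beta}.
\]
Since $\theta<\gamma<1$, it follows that
$\|\zeta_k\|_k\lesssim\ell^{\theta-\beta}$ and
\[
\|G_k(\cF_k-\cN(\phi_k))\|_{k,1}\lesssim\ell^{2\gamma-\beta},\qquad
\|\zeta_k^2\|_{k,1}\lesssim\ell^{2\gamma-2\beta},\qquad
\|\zeta_k\|_{k,1}\lesssim\ell^{\gamma-\beta}.
\]
By Lemma~\ref{l:force}, these three quantities enter the three terms of $E_k$
with the factors $\ell^{\gamma-2}$, $\ell^{\gamma-2+\beta}$ and
$\ell^{2\gamma-2}$ respectively. Therefore
\[
[E_k]_{k,1}\lesssim\ell^{3\gamma-2-\beta}\le\ell^{2\theta}.
\]
We also have
$\|G_k(\cF_k-S)\|_k\lesssim\ell^{\gamma-\beta}+\ell^\theta\lesssim\ell^\theta$.
Summing geometric series with the help of \eqref{e:mono}, we obtain
\begin{equation}\label{e:small}
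\|\Gamma(x,\bA,S)\|+\|W(x,\bA,S)\|_{L^\infty}\lesssim\ell_{k_0}^\theta .
\end{equation}

\emph{Contraction and continuity.} Give the triples $(x,\bA,S)$ the norm
$\max(\|x\|,(\|\bA\|+\|S\|)/R)$, so that \eqref{e:small} holds on the ball of
radius $2$. Along any line, $W$ and the components of $\Gamma$ are polynomials
whose degree is bounded by an absolute constant. By Lagrange interpolation, the
derivative at $0$ of such a polynomial is at most a constant times its supremum
on $[-1,1]$. Hence $\Gamma$ and $W$ are Lipschitz on the unit ball, with constant
$\lesssim\ell_{k_0}^\theta$.

Choose $k_0$ so that this constant and the left side of \eqref{e:small} are at
most $1/2$. Then $\Gamma(\cdot,\bA,S)$ has a unique fixed point $x$ with
$\|x\|\le1$, and $x$ is Lipschitz in $(\bA,S)$. Set $W_R(\bA,S)=W(x,\bA,S)$ and
$T_R=\ell_{k_0}^2/2$.

\emph{The equation.} Now let $\bA$ and $S$ be as in the last sentence of the
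statement. By \eqref{e:M1} we have
$\cM_k(\phi)-\cM_{k+1}(\phi)=\cN'(\phi)G_k\cN(\phi)$. At the fixed point
$\phi_{k+1}=\phi_k+\zeta_k$, so Taylor's formula for the cubic $\cN$ gives
\[
(\cN+\cM_{k+1})(\phi_{k+1})-(\cN+\cM_k)(\phi_k)=E_k=Z_k-Z_{k+1}.
\]
Thus $\cF_k=\cF$ does not depend on $k$. The functions
\[
\phi_k=(G_{\ge k_0}-G_{\ge k})S+\sum_{k_0\le j<k}G_j(\cF-S)
\]
are uniformly bounded and converge almost everywhere to
$v=G_{\ge k_0}S+W_R(\bA,S)$. As $k\to\infty$, the term
$\cN'(\phi_k)G_{\ge k}\cN(\phi_k)$ tends to zero uniformly, because the $A_m$ are
bounded functions. Moreover $Z_k\to0$ as a distribution, by \eqref{e:mono}. Hence
$\cF=S+\cN(v)+\cU(v)$ and $v=G_{\ge k_0}\cF$. This is \eqref{e:v} on $[0,T_R]$,
since $G_{\ge k_0}=G$ for $t\le T_R$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\alpha>1/2$, a number $\alpha'\in(1/2,\min(\alpha,0.54))$ and a sequence
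$\eps\to0$. We apply Skorokhod's theorem in the closure of the smooth functions
in $\CC^{-\alpha'}$. It allows us to assume that $u_{0,\eps}\to u_0$ almost
surely in $\CC^{-\alpha'}$, all these variables being independent of $\xi$. Then
$v_{0,\eps}\to v_0:=u_0-X(0)$ in $\CC^{-\alpha'}$.

Let $v_\eps=u_\eps-Y_\eps$ and
\begin{equation}\label{e:tau}
\tau_\eps=1\wedge\inf\{t:\|v_\eps(t)-P_tv_{0,\eps}\|_{L^\infty}\ge2\},\qquad
S'_\eps=-\mathbf 1_{[0,\tau_\eps]}\cR(v_\eps).
\end{equation}
The norm in this definition is continuous in $t$, starts at zero, and diverges at
an explosion time. So $v_\eps$ exists and is bounded on $[0,\tau_\eps]$. By
Lemma~\ref{l:rem}, $S'_\eps\to0$ in $L^1_tL^\infty_x$ in probability. Since
$\beta-\theta=0.54$, \eqref{e:source} shows that
$S_\eps:=\delta_0\otimes v_{0,\eps}+S'_\eps$ converges to
$S_0:=\delta_0\otimes v_0$ in probability. By Theorem~\ref{t:noise},
$\bA_\eps\to\bA(\lambda)$ in probability.

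Put $r_\eps=\|\bA_\eps\|+\|S_\eps\|$ and $r_0=\|\bA(\lambda)\|+\|S_0\|$. Fix a
continuous function $\mathsf t>0$ such that $\mathsf t(r)\le T_R$ for all integers
$1\le R\le r+3$. Define
\[
T_\eps=\mathsf t(r_\eps),\qquad T=\mathsf t(r_0),\qquad R=\lfloor r_0\rfloor+2,
\]
and, for $t\le T_R$,
\begin{equation}\label{e:limit}
u(\lambda)(t)=X(t)+P_tv_0+W_R(\bA(\lambda),S_0)(t).
\end{equation}
The pair $(T,u(\lambda))$ is a function of $(\lambda,u_0,\xi)$. The time $T_\eps$
is a function of $(u_{0,\eps},\eta_\eps)$, so its joint law with $u_\eps$ does not
depend on our coupling.

With probability tending to one, $|r_\eps-r_0|\le1$ and
$\|S'_\eps\|_{L^1_tL^\infty_x}\le1/2$. On this event $r_\eps\le R\le r_\eps+3$,
so that $T_\eps,T\le T_R$. Bounded solutions of \eqref{e:v} with the source
$S_\eps$ are unique, by Gronwall's lemma. Proposition~\ref{p:map} therefore gives
\[
v_\eps(t)=P_tv_{0,\eps}+GS'_\eps(t)+W_R(\bA_\eps,S_\eps)(t),
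\qquad t\le\tau_\eps\wedge T_R .
\]
The last two terms add up to at most $3/2$ in absolute value, which forces
$\tau_\eps>T_R$. Their sum converges uniformly, in probability, to
$W_R(\bA(\lambda),S_0)$. Finally $Y_\eps+P_\cdot v_{0,\eps}\to X+P_\cdot v_0$ in
$C([0,1],\CC^{-\alpha})$. Thus $u_\eps\to u(\lambda)$ in
$C([0,T_R],\CC^{-\alpha})$ and $T_\eps\to T$, both in probability, and the theorem
follows.
\end{proof}

If a) is assumed only for one $\kappa<0.04$, the same proof gives the conclusion
for all $\alpha>1/2+\kappa$.

\begin{remark}\label{r:visible}
The limit does depend on $\lambda_0$. Let $\lambda'$ differ from $\lambda$ only in
that $\lambda'_0<\lambda_0$, and use the same $\xi$, $u_0$ and a common large $R$
for both. Passing to $\lambda'$ amounts to subtracting a positive constant from
$F_\eps$, so $u(\lambda)\le u(\lambda')$ by the maximum principle.

Suppose that the two fields agreed up to a time $t\in(0,T_R]$. The relations
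$\cF_k=\cF$ and $v=G_{\ge k_0}\cF$ survive the limit $\eps\to0$. So the two forces
$\cF=\LL v$ would agree before time $t$, and hence so would the $\phi_k$. The
definition of $\cF_k$ would then give $Z_k-Z'_k=\lambda_0-\lambda'_0$ on $(0,t)$
for all $k$, which contradicts $Z_k,Z'_k\to0$. Stopped at a common positive
time, the two fields are thus ordered and distinct, so their laws differ.
\end{remark}

\section{Convergence of the enhanced noise}\label{s:noise}

\subsection{Statement and preliminary bounds}

\begin{theorem}\label{t:noise}
There is a random enhanced noise $\bA(\lambda)$, which is a function of $\lambda$
and $\xi$ only, such that $\E\|\bA_\eps-\bA(\lambda)\|^p\to0$ for every
$p<\infty$.
\end{theorem}

In this section $p\in[2,\infty)$ is arbitrary and $L^p$ stands for $L^p(\Omega)$.
We say that a quantity \emph{converges universally} if it converges as $\eps\to0$
to a limit determined by $\lambda$ and $\xi$. For $z=(t,x)$ we write
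$|z|=|t|^{1/2}+\operatorname{dist}(x,0)$ and $\rho(z)=(|z|+\eps)^{-1}$. By
Appendix~\ref{s:kernels},
\begin{equation}\label{e:cov}
0\le C_\eps(z)\lesssim e^{-|t|/2}\rho(z),\qquad C_\eps(0)\gtrsim\eps^{-1},\qquad
C_\eps(z)\to C_0(z)\quad(z\ne0).
\end{equation}

\paragraph{Test functions.}
Let $\ell=\ell_k$ and let $K_\ell$ be the kernel of
$(1+\ell^2\partial_t)^{-1}(1-\ell^2\Delta)^{-2}$. From now on $\varphi$ denotes
one of the functions $K_\ell(z_0-\cdot)$ with $z_0\in[0,1)\times\T^3$, and all
bounds are uniform in $z_0$. We check in Appendix~\ref{s:kernels} that $\varphi$
is a probability density with
\begin{equation}\label{e:test}
\varphi\lesssim\ell^{-5},\qquad\int\varphi(t,x)\dd x\le\ell^{-2},\qquad
\int|\varphi(z+w)-\varphi(z)|\dd z\lesssim|w|/\ell,
\end{equation}
and that every random distribution $g$ satisfies
\begin{equation}\label{e:embed}
\E[g]_k^p\lesssim\ell^{-5}\int_{[0,1)\times\T^3}
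\E|\langle g,\varphi\rangle|^p\dd z_0 .
\end{equation}
Suppose that $\langle g_\eps,\varphi\rangle$ is bounded in every $L^p$ and
converges in $L^2$ for each $z_0$. Applying \eqref{e:embed} to
$g_\eps-g_{\eps'}$ shows that $g_\eps$ converges for the norm $[\cdot]_k$, in
every $L^p$.

We need only one integral estimate. If $\int|\tilde\varphi|\lesssim1$ and
$|\tilde\varphi|\lesssim\ell^{-5}$, then
\begin{equation}\label{e:int}
\sup_{z'}\int|\tilde\varphi(z)|\rho(z-z')^n\dd z\lesssim
\begin{cases}\ell^{-n},&0\le n\le4,\\ \eps^{-1}\ell^{1-n},&n=5,6.\end{cases}
\end{equation}
Indeed, parabolic balls of radius $s$ have volume $\lesssim s^5$. For $n\le4$
split the integral at $|z-z'|=\ell$. For $n=5$ use $\rho\le\eps^{-1}$ once. For
$n=6$ use $\int\rho^6\lesssim\eps^{-1}$.

\paragraph{Moments and correlations.}
Write $Y(z)=\xi(h_z)$ with $h_z\in H=L^2(\R\times\T^3)$, so that
$\langle h_z,h_{z'}\rangle=C_\eps(z-z')$. For $m\le6$ the Malliavin derivative of
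$\Phi_m(z)$ is $\D\Phi_m(z)=\Phi_{m+1}(z)h_z$. Assumption~\ref{a:main}~c) and the
definition of $N$ give
\begin{equation}\label{e:moments}
\|\Phi_m(z)\|_{L^p}\lesssim\eps^{(m-3)/2}\quad(m\le7),\qquad
(\E\Phi_0,\dots,\E\Phi_3)=(0,0,2\lambda_{2,\eps},6\lambda_{3,\eps}).
\end{equation}
Let $\pi_\nu$ be the projection on the $\nu$-th Wiener chaos and let
$\llbracket Y^\nu\rrbracket$ be the Wick power. For $m+\nu\le7$, Gaussian
integration by parts gives
$\pi_\nu\Phi_m=\E[\Phi_{m+\nu}]\llbracket Y^\nu\rrbracket/\nu!$. By the
orthogonality of Hermite polynomials,
\begin{equation}\label{e:mehler}
\E[\Phi_m(z)\Phi_n(z')]=\sum_{\nu\ge0}\varrho^\nu\,
\E[\pi_\nu\Phi_m(0)\,\pi_\nu\Phi_n(0)],\qquad
\varrho=\frac{C_\eps(z-z')}{C_\eps(0)}\in[0,1].
\end{equation}

\begin{lemma}\label{l:corr}
Let $0<r\le1$, $|z-z'|\ge r/3$ and $m+n\le6$. Then
$|\E[\Phi_m(z)\Phi_n(z')]|\lesssim r^{(m+n-6)/2}$. If $\max(m,n)\ge4$, the bound
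holds with an additional factor $(\eps/r)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\bar\rho=(r+\eps)^{-1}\in[1/2,1/\eps]$, so that
$\varrho\lesssim\eps\bar\rho$. By Cauchy--Schwarz, \eqref{e:mehler} is at most
$\omega_m\omega_n$ in absolute value, where
$\omega_m^2=\sum_\nu\varrho^\nu\|\pi_\nu\Phi_m\|_{L^2}^2$. If $m\le3$, then
\eqref{e:moments} gives
\[
\omega_m^2\lesssim\sum_{\nu<3-m}\bar\rho^{\,\nu}
+(\eps\bar\rho)^{3-m}\eps^{m-3}\lesssim\bar\rho^{\,3-m}.
\]
If $m\ge4$, then
$\omega_m^2\lesssim\eps^{m-3}\le(\eps\bar\rho)\,\bar\rho^{\,3-m}$. It remains to
use $\eps\bar\rho\le1$ and $\bar\rho\le1/r$.
\end{proof}

\subsection{Analysis of the simple terms}

\begin{lemma}\label{l:simple}
For $0\le m\le3$ we have
$\|\langle A_m,\varphi\rangle\|_{L^p}\lesssim\ell^{(m-3)/2}$, and
$\|\langle\chi Y,\varphi\rangle\|_{L^p}\lesssim\ell^{-1/2}$. For each $k$, the
fields $A_m$ and $\chi Y$ converge universally for the norm $[\cdot]_k$, in $L^p$.
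\end{lemma}

\begin{proof}
Let $U=\langle\chi\Phi_m,\varphi\rangle$, so that
$\D^nU=\int(\chi\varphi\Phi_{m+n})(z)\,h_z^{\otimes n}\dd z$. We combine the
iterated Poincar\'e inequality \eqref{e:iter} with \eqref{e:pull}, \eqref{e:int}
and \eqref{e:moments}:
\[
\|U\|_{L^p}\lesssim\sum_{n<3-m}\|\E\D^nU\|+\|\D^{3-m}U\|_{L^p}
\lesssim\sum_{n\le3-m}\ell^{-n/2}\lesssim\ell^{(m-3)/2}.
\]
The Gaussian variable $\langle\chi Y,\varphi\rangle$ is bounded directly by
\eqref{e:int}.

It remains to prove convergence in $L^2$ for fixed $\varphi$. By
\eqref{e:mehler}, the part of $\Phi_m$ in the chaoses $\nu\ge4-m$ has covariance
$\lesssim(\eps\rho)^{4-m}\eps^{m-3}=\eps\rho^{4-m}$. Its contribution to $U$ has
second moment $\lesssim\eps\ell^{m-4}$, which tends to zero. For $\nu\le3-m$ the
coefficient $\E\Phi_{m+\nu}$ converges universally, by \eqref{e:moments}.
Finally, for $1\le\nu\le3$, the variable
$\langle\chi\llbracket Y^\nu\rrbracket,\varphi\rangle$ is a multiple Wiener
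integral. Its kernel is obtained by mollifying, in each variable, the
corresponding kernel for $X$. The latter belongs to $H^{\otimes\nu}$ because
$\iint\varphi(z)\varphi(z')C_0(z-z')^\nu\dd z\dd z'<\infty$. So the kernels
converge to it in $H^{\otimes\nu}$.
\end{proof}

\subsection{Analysis of the composite terms}

The fields $B_{m,k}$ involve the products $A_bG_jA_a$ for the three pairs
\begin{equation}\label{e:pairs}
(b,a)\in\{(1,0),(1,1),(2,0)\}.
\end{equation}

\subsubsection{Renormalisation}

Let $V_{ba}(w)=\E[\Phi_b(w)\Phi_a(0)]$, and put $V_0=V_{10}$ and
$V_1=V_{11}+V_{20}$. For $m=0,1$ define
\[
c_{m,j}=\int G_jV_m,\qquad e_{m,k}=e_m-\int G_{\ge k}V_m .
\]
The renormalised products at scale $\ell_j$ are
\[
\Xi_{0,j}=A_1G_jA_0-\chi(c_{0,j}+c_{1,j}Y),\qquad
\Xi_{1,j}=A_1G_jA_1+2A_2G_jA_0-\chi c_{1,j}.
\]
In terms of them,
\begin{equation}\label{e:B}
B_{0,k}=\sum_{j\ge k}\Xi_{0,j}+\chi(Y-e_{0,k}-e_{1,k}Y),\qquad
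B_{1,k}=\sum_{j\ge k}\Xi_{1,j}-\chi e_{1,k}.
\end{equation}

\begin{lemma}\label{l:const}
The constants $c_{m,j}$ and $e_{m,k}$ converge universally. Moreover
$|e_{0,k}|\lesssim\ell_k^{-1/2}$ and $|e_{1,k}|\lesssim k+1$.
\end{lemma}

\begin{proof}
For the pairs \eqref{e:pairs} the term $\nu=0$ of \eqref{e:mehler} vanishes, so
\[
V_{ba}=\E\Phi_{b+1}\,\E\Phi_{a+1}\,C_\eps
+\tfrac12\,\E\Phi_{b+2}\,\E\Phi_{a+2}\,C_\eps^2
+O\big(\eps^{(a+b)/2}C_\eps^3\big).
\]
By \eqref{e:moments} we have $\E\Phi_4\to0$. Together with \eqref{e:cov}, this
shows that $V_m(t,x)$ converges universally for $t>0$, and that
\[
|V_0(t,x)|\lesssim e^{-t/2}(1+t^{-5/4}),\qquad
|V_1(t,x)|\lesssim e^{-t/2}(1+t^{-1}).
\]
By dominated convergence, $c_{m,j}$ and $\int(G-G_{\ge k})V_m$ converge
universally. The second integral runs over $t\ge\ell_k^2/2$, so it obeys the
bounds claimed for $e_{m,k}$.

It remains to consider $e_m-\int GV_m$. We have
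$N(y)=\eps^{-3/2}\tilde F_\eps(\eps^{1/2}y)+\lambda_{2,\eps}(y^2-C_\eps(0))$.
Inserting this in $V_{ba}$ and using the orthogonality of the chaoses gives
\begin{gather*}
\int GV_{10}=d^{01}_\eps+6\lambda_{2,\eps}\lambda_{3,\eps}\int GC_\eps^2,\qquad
\int GV_{11}=d^{11}_\eps+4\lambda_{2,\eps}^2\int GC_\eps,\\
\int GV_{20}=d^{02}_\eps+24\lambda_{2,\eps}f_{4,\eps}\,\eps^{1/2}\int GC_\eps^2 .
\end{gather*}
By \eqref{e:cov}, $\int GC_\eps\to\int GC_0<\infty$ and
$\int GC_\eps^2\lesssim1+|\log\eps|$. Hence Assumption~\ref{a:main}~d) yields
\[
e_0-\int GV_0\to\lambda_0,\qquad
e_1-\int GV_1\to\lambda_1-4\lambda_2^2\int GC_0 .\qedhere
\]
\end{proof}

\subsubsection{Estimation of the renormalised products}

\begin{lemma}\label{l:comp}
For $j\ge k$ and $m=0,1$ we have
$\|\langle\Xi_{m,j},\varphi\rangle\|_{L^p}\lesssim\ell_j^{1/2}\ell_k^{m/2-1}$.
\end{lemma}

\begin{proof}
Write $r=\ell_j\le\ell=\ell_k$. Take a pair from \eqref{e:pairs}, and let
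$n_0=3-a-b\in\{1,2\}$ and
\[
U=\langle\chi\Phi_b\,G_j(\chi\Phi_a),\varphi\rangle
=\iint\varphi(z)G_j(w)\chi(z-w)\,\Phi_b(z)\Phi_a(z-w)\dd z\dd w .
\]
Then $\langle\Xi_{m,j},\varphi\rangle$ is the sum of the variables $U$ with
$n_0=2-m$, minus the counterterms. We first prove that
\begin{equation}\label{e:claim}
\Big\|U-\sum_{\nu<n_0}\pi_\nu U\Big\|_{L^p}\lesssim r^{1/2}\ell^{-n_0/2},
\end{equation}
and then compare the low chaoses with the counterterms.

\emph{Step 1.} By the Leibniz rule, $\D^nU$ is a sum of $2^n$ terms. Up to a
permutation of the tensor factors, each has the form
\[
\iint\varphi(z)G_j(w)\chi(z-w)\,\Psi\;h_z^{\otimes i}\otimes h_{z-w}^{\otimes l}
\dd z\dd w,\qquad\Psi=\Phi_{b+i}(z)\Phi_{a+l}(z-w),
\]
with $i+l=n$. By \eqref{e:pull}, the $L^p$ norm of this term is
$\lesssim J_{il}\sup\|\Psi\|_{L^p}$, and the norm of its expectation is
$\lesssim J_{il}\sup|\E\Psi|$. The suprema are over $w\in\operatorname{supp}G_j$,
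where $|w|\ge r/3$, and
\[
J_{il}^2=\int\varphi(z)\varphi(z')|G_j(w)G_j(w')|\,
\rho(z-z')^i\rho(z-z'-w+w')^l\dd z\dd z'\dd w\dd w' .
\]
We have $\int|G_j|\lesssim r^2$ and $|G_j|\lesssim r^{-3}$. Use the inequality
$x^iy^l\le x^n+y^n$ and integrate in $z$ by \eqref{e:int}. This gives the first
two of the bounds
\[
J_{il}\lesssim r^2\ell^{-n/2}\ \ (n\le4),\qquad
J_{il}\lesssim r^2\eps^{-1/2}\ell^{(1-n)/2}\ \ (n=5,6),\qquad
J_{23}\lesssim r^{1/2}\ell^{-1}.
\]
For the third, integrate first in $w$, applying \eqref{e:int} at scale $r$ to
$r^{-2}G_j$, and then in $z$.

We apply \eqref{e:iter}, with $n_1=4$ if $a+b=2$ and with $n_1=6$ if $a+b=1$. For
$n_0\le n\le4$, Lemma~\ref{l:corr} gives
\[
\|\E\D^nU\|\lesssim r^{(a+b+n-6)/2}\,r^2\ell^{-n/2}
=r^{1/2}\ell^{-n_0/2}(r/\ell)^{(n-n_0)/2}.
\]
If $a+b=2$ and $n=4$, then $\|\Psi\|_{L^p}\lesssim1$ by \eqref{e:moments}, so
$\|\D^4U\|_{L^p}\lesssim(r/\ell)^2$. This proves \eqref{e:claim} for $a+b=2$.

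For $(b,a)=(1,0)$ the orders $5$ and $6$ remain. Let $n=5$. If $(i,l)=(2,3)$, we
use $|\E\Psi|\lesssim1$ and the bound on $J_{23}$. Otherwise one factor of $\Psi$
has index at least $4$, and Lemma~\ref{l:corr} gives
$|\E\Psi|\lesssim(\eps/r)^{1/2}$. For $n=6$ we have
$\|\Psi\|_{L^p}\lesssim\eps^{1/2}$ by \eqref{e:moments}; this is where the seventh
derivative of $F_\eps$ is used. Consequently
\[
\|\E\D^5U\|\lesssim r^{1/2}\ell^{-1}+r^{3/2}\ell^{-2},\qquad
\|\D^6U\|_{L^p}\lesssim r^2\ell^{-5/2}.
\]
Both are $\lesssim r^{1/2}\ell^{-1}$, and \eqref{e:claim} is proved.

\emph{Step 2.} Let $\chi_w=\chi(\cdot-w)$. We have
\[
\pi_0U=\int G_j(w)V_{ba}(w)\,\langle1,\chi_w\varphi\rangle\dd w,
\]
and, for $(b,a)=(1,0)$,
\[
\pi_1U=\xi(\E\D U)=\int G_j(w)\big(V_{20}(w)\langle Y,\chi_w\varphi\rangle
+V_{11}(w)\langle Y,\chi\,\varphi(\cdot+w)\rangle\big)\dd w .
\]
Replacing $\chi_w\varphi$ and $\chi\,\varphi(\cdot+w)$ by $\chi\varphi$ in these
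formulas produces exactly the counterterms in $\langle\Xi_{m,j},\varphi\rangle$.
By \eqref{e:test}, each replacement changes the test function by some
$\tilde\varphi$ with $|\tilde\varphi|\lesssim\ell^{-5}$ and
$\int|\tilde\varphi|\lesssim\min(1,|w|/\ell)$. Hence
$|\langle1,\tilde\varphi\rangle|\lesssim|w|/\ell$ and, by \eqref{e:int},
$\|\langle Y,\tilde\varphi\rangle\|_{L^p}\lesssim|w|^{1/2}/\ell$.

On the support of $G_j$ we have $|V_{ba}|\lesssim r^{(a+b-6)/2}$ by
Lemma~\ref{l:corr}, and $\int|G_j(w)||w|^s\dd w\lesssim r^{2+s}$ for $s\ge0$. So
the replacements change $\pi_0U$ by $O(r^{(a+b)/2}\ell^{-1})$, and $\pi_1U$ by
$O(r^{1/2}\ell^{-1})$ in $L^p$. Both errors are $\lesssim r^{1/2}\ell^{-n_0/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noise}]
Lemmas~\ref{l:simple}, \ref{l:const} and~\ref{l:comp}, combined with
\eqref{e:embed} and \eqref{e:B}, give
\begin{equation}\label{e:unif}
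\big\|[A_m]_k\big\|_{L^p}\lesssim\ell_k^{(m-3)/2-5/p},\qquad
\big\|[B_{m,k}]_k\big\|_{L^p}\lesssim(k+1)\,\ell_k^{(m-1)/2-5/p}.
\end{equation}
For fixed $j$ the map $(A_b,A_a)\mapsto A_bG_jA_a$ is bilinear and continuous for
the norm $[\cdot]_j$, by \eqref{e:prod} and \eqref{e:schauder}. So by
Lemmas~\ref{l:simple} and~\ref{l:const}, $\Xi_{m,j}$ converges universally in
$L^p$ for $[\cdot]_j$, and hence for $[\cdot]_k$ when $k\le j$.
Lemma~\ref{l:comp} allows us to pass to the limit term by term in \eqref{e:B}.
Thus $B_{m,k}$, like $A_m$, converges universally for each norm $[\cdot]_k$.

To conclude, bound the suprema in $\|\cdot\|$ by sums. Multiplied by the weights
of that norm, the right sides of \eqref{e:unif} are at most
$(k+1)\ell_k^{0.02-5/p}$. This is summable in $k$ for large $p$, and dominated
convergence finishes the proof.
\end{proof}

\section{Convergence of the remainder}\label{s:rem}

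The last ingredient of the proof of Theorem~\ref{t:main} concerns the source
$S'_\eps$ defined in \eqref{e:tau}.

\begin{lemma}\label{l:rem}
$\|S'_\eps\|_{L^1_tL^\infty_x}\to0$ in probability.
\end{lemma}

\begin{proof}
Let $M_\eps=\sup_{[0,1]\times\T^3}\eps^{1/2}|Y_\eps|$ and
$M'_\eps=2+M_\eps+\eps^{1/2}\|u_{0,\eps}\|_{L^\infty}$. For $t\le\tau_\eps$ we have
\[
\eps^{1/2}|v_\eps|\le M'_\eps,\qquad
|v_\eps|\lesssim\big(1+\|v_{0,\eps}\|_{\CC^{-0.54}}\big)\,t^{-0.27}.
\]
By Taylor's formula and Assumption~\ref{a:main}~c),
\[
|\cR(v_\eps)|\lesssim\eps^{1/2}|v_\eps|^4e^{2cM'_\eps}
\le\eps^{1/4}e^{(2c+1)M'_\eps}|v_\eps|^{7/2}.
\]
The resulting power of $t$ is integrable, as $0.27\cdot7/2<1$. Both
$\|v_{0,\eps}\|_{\CC^{-0.54}}$ and $M'_\eps-M_\eps$ are bounded in probability. It
is therefore enough to show that $M_\eps/|\log\eps|\to0$ in probability.

Cover $[0,1]\times\T^3$ by $O(\eps^{-5})$ boxes with sides $\eps^2$ in time and
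$\eps$ in space, and rescale each to a unit cube. There the field
$y=\eps^{1/2}Y_\eps$ and its first derivatives are centred Gaussian with bounded
variances, since $|\partial^nC_\eps|\lesssim\eps^{-1-|n|}$. For any fixed $s>0$,
the functions $e^{\pm sy}$ thus have bounded expected norm in $W^{1,5}$ of the
cube, and this space embeds in $L^\infty$. Summing over the boxes gives
$\E e^{sM_\eps}\lesssim_s\eps^{-5}$. Hence
$\mathbb P(M_\eps>\kappa|\log\eps|)\lesssim_s\eps^{s\kappa-5}$ for every
$\kappa>0$, and we take $s>5/\kappa$.
\end{proof}

\appendix

\section{Multiscale norms and kernel estimates}\label{s:kernels}

We use the standard heat kernel bounds
$G(t,x)\lesssim1+|(t,x)|^{-3}$ and
\begin{equation}\label{e:heat}
\sup_t\int|(t,x)|^s\,|\partial^nG_k(t,x)|\dd x\lesssim\ell_k^{s-|n|}\quad(s\ge0),
\qquad
\|P_tv_0\|_{L^\infty}\lesssim t^{-\alpha/2}\|v_0\|_{\CC^{-\alpha}},
\end{equation}
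the last one for $\alpha>0$ and $t\le1$. Integrating the first bound of
\eqref{e:heat} in time gives a further factor $\ell_k^2$.

\paragraph{Proof of \eqref{e:mono}--\eqref{e:source}.}
The inequalities \eqref{e:mono} hold because $\ell_j\le\ell_k$. A distribution
with finite $[\cdot]_{k,q}$ extends by density to compactly supported test
functions with continuous derivatives of length at most $12$. So the products
$g\phi$ are well defined, and \eqref{e:prod} is the Leibniz rule.

For the first bound in \eqref{e:schauder}, test $\partial^nG_kg$ against a
function $\varphi$ of norm one in $L^{q'}_tL^1_x$, and move the convolution onto
$\varphi$. The new test function has compact support in $\Lambda$, since $G_k$ is
supported in positive times. Let all derivatives fall on the kernel, and use
Young's inequality and \eqref{e:heat}. For the second bound, test $g$ against
$\partial^nG_k(z-\cdot)$ and use \eqref{e:heat} as it stands.

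The function in \eqref{e:comm} is $z\mapsto\langle g,L(z,\cdot)\rangle$, where
$L(z,y)=G_j(z-y)(\phi(y)-\phi(z))$. Put $w=z-y$ and let $|n|,|n'|\le12$. Then
$\ell_j^{|n|+|n'|}\partial_z^n\partial_y^{n'}L$ is a linear combination of terms
$\ell_j^{|n''|}\partial^{n''}G_j(w)$, each multiplied by one of
\[
\phi(z-w)-\phi(z),\qquad\ell_j^{|m|}\partial^m\phi(z-w),\qquad
\ell_j^{|m|}\partial^m\phi(z)\qquad(1\le|m|\le12).
\]
For fixed $w\in\operatorname{supp}G_j$, each of these three functions of $z$ has
$L^q_tL^\infty_x$ norm $\lesssim(|w|+\ell_j)\ell_k^{-1}\|\phi\|_{k,q}$.
Integrating in $w$, by Minkowski's inequality and \eqref{e:heat}, gives
\eqref{e:comm}.

For the first bound in \eqref{e:source}, write
$v_0=P_{\ell_k^2}v_0-\Delta\int_0^{\ell_k^2}P_tv_0\dd t$, move $\Delta$ onto the
test function, and use \eqref{e:heat}. The second is H\"older's inequality.\qed

\paragraph{Proof of \eqref{e:test} and \eqref{e:embed}.}
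The kernel $K_\ell$ is the spatial periodisation of
\[
\mathbf 1_{t>0}\,\ell^{-2}e^{-t/\ell^2}\cdot(8\pi\ell^3)^{-1}e^{-|x|/\ell},
\]
from which \eqref{e:test} is read off. The operator
$Q=(1+\ell^2\partial_t)(1-\ell^2\Delta)^2$ has parabolic order $6$, and
$g=Q^2K_\ell K_\ell g$. Moving $Q^2$ onto the test function and applying
H\"older's inequality, we get
\[
[g]_k\lesssim\|K_\ell K_\ell g\|_{L^\infty(\Lambda)}
\lesssim\ell^{-5/p}\|K_\ell g\|_{L^p(\Lambda)}.
\]
As $K_\ell g$ vanishes for $t<0$, this gives \eqref{e:embed}.\qed

\paragraph{Proof of \eqref{e:cov}.}
By the semigroup property,
$C_0(t,x)=\frac12\int_{|t|}^\infty e^{-s}G(s,x)\dd s$. So $C_0$ is continuous away
from the origin, $0\le C_0(z)\lesssim e^{-|t|/2}|z|^{-1}$, and
$C_0(z)\gtrsim|z|^{-1}$ on bounded sets. Now $C_\eps=\Sigma_\eps*C_0$, where
$\Sigma_\eps$ is a probability density bounded by $O(\eps^{-5})$ and supported in
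$|z|\lesssim\eps$. This gives \eqref{e:cov}, and also
$C_\eps(z)\gtrsim\eps^{-1}$ for $|z|\le\eps$. Differentiating $\Sigma_\eps$ gives
$|\partial^nC_\eps|\lesssim\eps^{-1-|n|}$.\qed

\section{Some Gaussian calculus}\label{s:gauss}

We refer to \cite{N} for the Malliavin derivative $\D$ and the Sobolev spaces
$\mathbb D^{n,p}$. Let $p\in[2,\infty)$ and let $\mathcal V$ be a separable
Hilbert space. The \emph{Poincar\'e inequality} states that
\begin{equation}\label{e:poincare}
\|U-\E U\|_{L^p(\Omega;\mathcal V)}\le
C_p\|\D U\|_{L^p(\Omega;H\otimes\mathcal V)},\qquad
U\in\mathbb D^{1,p}(\mathcal V).
\end{equation}
It is a case of the Maurey--Pisier inequality \cite[Theorem~2.2]{P}. For smooth
cylindrical $U$, that theorem bounds the left side by $\pi/2$ times the $L^p$
norm of the derivative of $U$ in the direction of an independent copy of $\xi$.
Given $\xi$, this derivative is a Gaussian vector with second moment
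$\|\D U\|^2$. The equivalence of Gaussian moments and density give
\eqref{e:poincare}.

\begin{lemma}
Let $n_0\in\{0,1,2\}$, $n_1\ge n_0$ and $U\in\mathbb D^{n_1,p}$. Then
\begin{equation}\label{e:iter}
\Big\|U-\sum_{\nu<n_0}\pi_\nu U\Big\|_{L^p}\lesssim
\sum_{n_0\le n<n_1}\|\E\D^nU\|_{H^{\otimes n}}
+\|\D^{n_1}U\|_{L^p(\Omega;H^{\otimes n_1})}.
\end{equation}
\end{lemma}

\begin{proof}
Call $U'$ the variable on the left. Since $\pi_0U=\E U$ and $\pi_1U=\xi(\E\D U)$,
we have $\E\D^nU'=0$ for $n<n_0$ and $\D^nU'=\D^nU$ for $n\ge n_0$. Apply
\eqref{e:poincare} to $U',\D U',\dots,\D^{n_1-1}U'$ in turn.
\end{proof}

The variables to which we apply \eqref{e:iter} belong to $\mathbb D^{n_1,p}$ by
the chain rule and Assumption~\ref{a:main}~c).

\begin{lemma}
Let $\mu$ be a finite signed measure, $\Psi$ a real random field, and
$(\mathsf h_y)$ a bounded deterministic family in $\mathcal V$. Then
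\begin{equation}\label{e:pull}
\Big\|\int\Psi(y)\,\mathsf h_y\,\mu(\mathrm dy)\Big\|_{L^p(\Omega;\mathcal V)}
\le\sup_y\|\Psi(y)\|_{L^p}
\Big(\iint|\langle\mathsf h_y,\mathsf h_{y'}\rangle|\,
|\mu|(\mathrm dy)\,|\mu|(\mathrm dy')\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write the squared norm in $\mathcal V$ as a double integral. Then use Minkowski's
inequality in $L^{p/2}$ and the bound
$\|\Psi(y)\Psi(y')\|_{L^{p/2}}\le\sup_y\|\Psi(y)\|_{L^p}^2$.
\end{proof}

\end{document}
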